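\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[First return recovery on Polish spaces]{First return recovery of Baire class 1 functions on Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Darji and Evans proved that a function on a compact metric space is of Baire class 1 iff it is first return recoverable, that is, iff the nearest neighbor rule computes it everywhere from its values along a suitable dense sequence. We determine all metrics on Polish spaces for which this theorem holds. We deduce that it holds for some compatible complete metric on every Polish space, which solves a problem of Kiss. It fails on every infinite-dimensional separable Banach space, and on Hilbert space the recoverable functions are exactly those that are of Baire class 1 in the weak topology. Finally, the class of Polish metric spaces that satisfy the theorem is $\boldsymbol{\Pi}^1_2$-complete, so the logical form of our criterion is optimal.
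\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $X$ and $Y$ are nonempty \emph{Polish spaces}, that is, they are separable and admit compatible complete metrics. A map $f : X \to Y$ is of \emph{Baire class 1} when the preimage of each open set is $F_\sigma$.

Several characterizations of this class say that $f(s)$ can be computed in the limit from better and better approximations of $s$. On the Baire space this is expressed by the eraser game of Duparc \cite{Duparc} (see also Carroy \cite{Carroy}), and Kiss \cite{Kiss} found a game that does the same for arbitrary $X$ and $Y$. In these games the player who computes $f(s)$ may use any method. Our subject is the characterization of Darji and Evans \cite{DE}, in which the method is prescribed: it is the nearest neighbor rule.

Fix a compatible metric $d$ on $X$. A \emph{trajectory} is a sequence $(x_n)_{n \in \N}$ with dense range in $X$. We call $n$ a \emph{record} for $s \in X$ if
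\[
  d(s, x_n) < d(s, x_i) \quad \text{for every } i < n.
\]
Listing the points $x_n$ along the records for $s$, we get the \emph{first return route} $(s_k)_{k \in \N}$ to $s$. If there is a last record $n$, then $x_n = s$, and the route is continued with the constant value $s$. Since the trajectory is dense, $s_k \to s$. The trajectory \emph{recovers} $f$ if $f(s_k) \to f(s)$ for every $s \in X$, and $f$ is \emph{(first return) recoverable} if some trajectory recovers it.

Recoverable functions are always of Baire class 1, and Darji and Evans \cite{DE} proved the converse for compact $X$. Let us say that $(X, d)$ has the \emph{recovery property} if every Baire class 1 function from $X$ to a Polish space is recoverable. Lecomte \cite{Lecomte} showed that this property fails for some Polish ultrametric spaces, and that it holds for an ultrametric whose values have no strictly decreasing sequence with a positive limit. He also gave a different algorithm, based on a basis instead of a metric, that works on all separable metrizable spaces. Duncan and Solecki \cite{DS} characterized the Polish ultrametric spaces with the recovery property in terms of pseudo-convergent sequences. Kiss \cite{Kiss} used his game to reprove that each zero-dimensional Polish space has a compatible complete metric with the recovery property, and left open whether each Polish space has one.

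We characterize the recovery property for all metrics. A \emph{portion} of a closed set is a nonempty relatively open subset of it. A finite set $E$ \emph{shields} a set $A$ from a point $x$ if
\begin{equation}
  \label{e:shield}
  \text{for every $s \in A$ there is $y \in E$ with $d(s, y) \le d(s, x)$.}
\end{equation}
A set $A \subseteq F$ is \emph{shielded in $F$} if for every $x \in X$ some finite subset of $F$ shields $A$ from $x$. Only the points $x \notin F$ matter here, as $\{x\}$ shields every set from $x$.

\begin{theorem}
  \label{t:main}
  Let $d$ be a compatible, not necessarily complete, metric on a Polish space $X$. The following are equivalent.
  \begin{enumerate}[(i)]
    \item $(X, d)$ has the recovery property.
    \item Every Baire class 1 function $f : X \to \{0, 1, 2\}$ is recoverable.
    \item Every nonempty closed set $F \subseteq X$ has a portion that is shielded in $F$.
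  \end{enumerate}
\end{theorem}

\begin{remark}
  \label{r:examples}
  A compact subset $A$ of a closed set $F$ is shielded in $F$: if $x \notin F$, a finite $d(x, F)$-net of $A$ shields it from $x$. This gives the theorem of Darji and Evans. If $d$ is an ultrametric, then some finite subset of $F$ shields a nonempty set $A$ from $x$ iff $d(x, y) \le d(x, A)$ for some $y \in F$. So if $A$ is not shielded in the closed set $F$, there are a point $x$ and points $a_n \in A$ such that $d(x, a_n)$ strictly decreases to a positive limit. This gives Lecomte's positive result, and shows how pseudo-convergence enters the ultrametric case.
\end{remark}

Our second theorem solves the problem of Kiss, and tells when the choice of the metric matters.

\begin{theorem}
  \label{t:metric}
  Let $X$ be a Polish space.
  \begin{enumerate}[(i)]
    \item There is a compatible complete metric on $X$ with the recovery property.
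    \item All compatible complete metrics on $X$ have the recovery property iff $X$ is $\sigma$-compact.
  \end{enumerate}
\end{theorem}

Completeness is the point of (i). The finite nets of Darji and Evans are available for any totally bounded metric (compare \cite{Lecomte}), but such a metric is complete only if $X$ is compact. For the same reason we do not regard the ``if'' direction of (ii) as new.

Infinite-dimensional norms never have the recovery property. For the classical sequence spaces we can still say exactly which functions are recoverable.

\begin{theorem}
  \label{t:banach}
  \begin{enumerate}[(i)]
    \item Every infinite-dimensional separable Banach space contains a closed set whose characteristic function is not recoverable.
    \item Let $1 \le p < \infty$. A function $f : \ell_p \to Y$ is recoverable iff the preimage of each open set is $F_\sigma$ in the weak topology of $\ell_p$, or in its weak$^*$ topology as the dual of $c_0$ if $p = 1$.
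  \end{enumerate}
\end{theorem}

Finally, one may hope to replace the quantifier over all closed sets in Theorem \ref{t:main} by something simpler, such as the termination of a Borel derivative on $X$. This is impossible. We code an infinite Polish metric space, as usual, by a metric on $\N$ of which it is the completion. The codes form a Borel subset of $\R^{\N \times \N}$.

\begin{theorem}
  \label{t:complexity}
  The set of codes of spaces with the recovery property is $\boldsymbol{\Pi}^1_2$-complete with respect to Borel reductions.
\end{theorem}

We prove Theorem \ref{t:main} in Section \ref{s:main}, and the other three theorems in the remaining sections. Our reference for descriptive set theory is \cite{K}.

\section{Proof of Theorem \ref{t:main}}
\label{s:main}

Put $H(y, x) = \{s \in X : d(s, y) < d(s, x)\}$. For a given trajectory, the set of points for which $n$ is a record is the open set
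\begin{equation}
  \label{e:cell}
  W_n = \bigcap_{i < n} H(x_n, x_i).
\end{equation}
A set $C$ is \emph{$\sigma$-shielded} if it is a countable union of sets shielded in $C$. Subsets and finite unions of sets shielded in $C$ are shielded in $C$, and a set shielded in $C$ is shielded in every superset of $C$.

As in \cite{DE}, we prevent a point from becoming a record by listing a finite set before it. The points of this finite set may in turn become unwanted records for other points. The process stops because we work with a chain of sets.

\begin{lemma}
  \label{l:chain}
  Let $\mathcal{C}$ be a nonempty countable family of $\sigma$-shielded sets that is linearly ordered by inclusion. Then there is a trajectory such that, whenever $s \in C \in \mathcal{C}$, we have $x_n \in C$ for all but finitely many records $n$ for $s$.
\end{lemma}
\begin{proof}
  Write $\mathcal{C} = \{C_j : j \in \N\}$ and $C_j = \bigcup_k A_{j, k}$, where the sets $A_{j, k}$ increase with $k$ and are shielded in $C_j$. Let $(q_k)_{k \in \N}$ be dense in $X$. The trajectory is the concatenation of finite blocks, and the $k$th block is built as follows.

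  Choose a permutation $\pi$ of $\{0, \dots, k\}$ with $C_{\pi(0)} \subseteq \dots \subseteq C_{\pi(k)}$. Let $E_{k + 1} = \{q_k\}$. For $i = k, k - 1, \dots, 0$ choose a finite set $E_i \subseteq C_{\pi(i)}$ that shields $A_{\pi(i), k}$ from every point of $E_{i + 1} \cup \dots \cup E_{k + 1}$. The block lists $E_0, E_1, \dots, E_{k + 1}$ in this order. The resulting sequence contains each $q_k$, so it is a trajectory.

  Let $s \in C_j$. For all large $k$ we have $j \le k$ and $s \in A_{j, k}$. Fix such a $k$, say with $j = \pi(i)$, and suppose that a term $x_n$ of the $k$th block is not in $C_j$. As $E_0, \dots, E_i \subseteq C_j$, this term comes from some $E_l$ with $l > i$. Then $E_i$ is listed before $x_n$ and shields $A_{j, k}$ from $x_n$. Hence $n$ is not a record for $s$.
\end{proof}

We state the next lemma for an auxiliary topology, which will be needed in Section \ref{s:hilbert}.

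\begin{lemma}
  \label{l:recover}
  Let $\tau$ be a topology on $X$, coarser than or equal to the given one, such that every $\tau$-closed set is $\sigma$-shielded. If $f : X \to Y$ and the preimage of each open set is $F_\sigma$ in $\tau$, then $f$ is recoverable.
\end{lemma}
\begin{proof}
  Fix a compatible metric on $Y$. For each $i$, we can cover $X$ by $\tau$-closed sets $P^i_k$, $k \in \N$, with $\diam f(P^i_k) \le 2^{-i}$. For $t \in \N^{<\N}$ let
  \[
    P_t = \bigcap_{i < |t|} P^i_{t(i)}, \qquad
    L_t = \bigcup_{i < |t|} \; \bigcup_{k < t(i)} P_{(t \res i) \conc k}, \qquad
    C_t = L_t \cup P_t.
  \]
  These sets are $\tau$-closed. If $t'$ extends $t$, then $C_{t'} \subseteq C_t$. If $t$ and $t'$ first differ at $i$ and $t(i) < t'(i)$, then $C_t \subseteq C_{t \res (i + 1)} \subseteq L_{t'} \subseteq C_{t'}$. Thus the sets $C_t$ form a chain, and we take a trajectory for this chain from Lemma \ref{l:chain}.

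  Let $s \in X$ and $m \in \N$. For $i \le m$ let $t(i)$ be the least $k$ with $s \in P^i_k$. Then $s \in P_t \setminus L_t$. The route to $s$ is eventually in $C_t$ by the choice of the trajectory. It is eventually outside $L_t$, since $L_t$ is closed and the route converges to $s$. So it is eventually in $P_t$. As $s \in P_t$ and $\diam f(P_t) \le 2^{-m}$, we conclude that $f(s_k) \to f(s)$.
\end{proof}

\begin{lemma}
  \label{l:sigma}
  Let $C$ be closed, and suppose that every nonempty closed set $F \subseteq C$ has a portion shielded in $F$. Then $C$ is $\sigma$-shielded.
\end{lemma}
\begin{proof}
  Call an open set $G$ small if $G \cap C$ is a countable union of sets shielded in $C$. By the Lindel\"of property, the union $U$ of all small open sets is small. Suppose that $F = C \setminus U$ is nonempty. Then there is an open $G$ such that $G \cap F$ is nonempty and shielded in $F$, hence in $C$. Since $G \cap C \subseteq (G \cap F) \cup (U \cap C)$, the set $G$ is small. So $G \subseteq U$, a contradiction.
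\end{proof}

In the other direction, a trajectory provides shields against its own terms.

\begin{lemma}
  \label{l:necessary}
  Let $F$ be a nonempty closed set, and let $(x_n)_n$ be a trajectory such that the route to each point of $F$ is eventually in $F$. Then there is a portion $V$ of $F$ such that for every $m$ some finite subset of $F$ shields $V$ from $x_m$.
\end{lemma}
\begin{proof}
  The sets
  \[
    A_N = F \setminus \bigcup \{W_n : n \ge N,\ x_n \notin F\}
  \]
  are closed and cover $F$. By the Baire category theorem, some $A_N$ contains a portion $V$ of $F$. Choose $\delta > 0$ such that $d(x_i, F) \ge \delta$ whenever $i < N$ and $x_i \notin F$. Shrinking $V$, we may assume that $\diam V \le \delta$. Fix $p \in V$.

  We check that $E = \{p\} \cup (\{x_0, \dots, x_m\} \cap F)$ shields $V$ from $x_m$. Let $s \in V$. If $d(s, x_m) \ge \delta$, then $d(s, p) \le d(s, x_m)$. Otherwise let $n$ be the greatest record for $s$ with $n \le m$, so that $d(s, x_n) \le d(s, x_m) < \delta$. If $n < N$, then $x_n \in F$ by the choice of $\delta$. If $n \ge N$, then $x_n \in F$ because $s \in A_N$. In both cases $x_n \in E$.
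\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
  The implication (iii) $\Rightarrow$ (i) follows from Lemmas \ref{l:sigma} and \ref{l:recover}, and (i) $\Rightarrow$ (ii) is trivial.

  For (ii) $\Rightarrow$ (iii), suppose that no portion of the nonempty closed set $F$ is shielded in $F$. The idea is to force the witnesses of this into every recovering trajectory by giving them a value of their own. Let $(p_k)_k$ be a sequence in $F$ all of whose tails are dense in $F$, and let $V_k = F \cap B(p_k, 2^{-k})$. Every portion of $F$ contains some $V_k$. Choose points $z_k$ such that
  \begin{equation}
    \label{e:witness}
    \text{no finite subset of $F$ shields $V_k$ from $z_k$.}
  \end{equation}
  Then $z_k \notin F$. As $\{p_k\}$ does not shield $V_k$ from $z_k$, some $s \in V_k$ satisfies $d(s, z_k) < d(s, p_k) < 2^{-k}$. Hence $d(z_k, F) \to 0$, and the set $Z = \{z_k : k \in \N\}$ has no accumulation point outside $F$. In particular, $F \cup Z$ is closed.

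  Let $f$ be $0$ on $F$, $2$ on $Z$, and $1$ elsewhere. Its fibers are closed, countable and open, respectively, so $f$ is of Baire class 1. Suppose that a trajectory recovers $f$. The route to $z_k$ converges to $z_k$ and is eventually in $Z$, so it is eventually equal to $z_k$. Thus each $z_k$ is a term of the trajectory. The route to each point of $F$ is eventually in $F$, so Lemma \ref{l:necessary} gives a portion $V$. Any $k$ with $V_k \subseteq V$ now contradicts \eqref{e:witness}.
\end{proof}

\section{Choosing the metric}
\label{s:metric}

\begin{proof}[Proof of Theorem \ref{t:metric} (i)]
  We may assume that $X$ is a closed subspace of $\R^\N$ \cite[Theorem 4.17]{K}. Equip it with the compatible complete metric
  \[
    d(a, b) = \sup_{j \in \N} \min\{2^{-j}, |a(j) - b(j)|\}.
  \]
  By Theorem \ref{t:main}, it is enough to show that each nonempty closed set $F \subseteq X$ is shielded in itself.

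  Let $x \notin F$, and choose $J$ with $2^{-J} \le d(x, F)$. For $s \in F$ let $j(s)$ be the least $j < J$ with $|s(j) - x(j)| \ge 1$, and let $j(s) = J$ if there is none. In both cases
  \begin{equation}
    \label{e:far}
    d(s, x) \ge 2^{-j(s)}.
  \end{equation}
  On the set $F_j = \{s \in F : j(s) = j\}$ the coordinates below $j$ are bounded, and the other coordinates contribute at most $2^{-j}$ to any distance. So $F_j$ is a union of finitely many nonempty sets of diameter at most $2^{-j}$. Pick a point from each of these sets, for all $j \le J$. By \eqref{e:far}, the chosen points shield $F$ from $x$.
\end{proof}

For the negative results we use the theorem of Elton and Odell \cite{EO}: in every infinite-dimensional normed space there are $\delta > 0$ and a sequence of unit vectors with mutual distances at least $1 + \delta$.

\begin{lemma}
  \label{l:example}
  Every infinite-dimensional Banach space contains nonempty closed sets $F \subseteq Z$, with $Z$ homeomorphic to $\N^\N$, that have the following property. For each portion $V$ of $F$ there is an open ball, centered at a point of $Z$, such that no finite subset of $F$ shields $V$ from any point of the ball.
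\end{lemma}
\begin{proof}
  Take $\delta \le 1$ and unit vectors $e_1, e_2, \dots$ as above, and put $e_0 = 0$. Choose $\eta \in (0, 1)$ with $c = \eta / (1 - \eta) < \delta / 3$. For $a \in \N^\N$ let $\psi(a) = \sum_k \eta^k e_{a(k)}$. If $a$ and $b$ first differ at $j$, then
  \begin{equation}
    \label{e:psi}
    \eta^j \bigl(\|e_{a(j)} - e_{b(j)}\| - 2c\bigr) \le \|\psi(a) - \psi(b)\| \le \eta^j (2 + 2c).
  \end{equation}
  Since $\|e_m - e_n\| \ge 1 > 2c$ for $m \ne n$, the map $\psi$ is bi-Lipschitz for the complete metric on $\N^\N$ in which such $a$ and $b$ have distance $\eta^j$. So it is a homeomorphism onto a closed set $Z$. Let $S = (\N \setminus \{0\})^\N$ and $F = \psi(S)$.

  Given a portion $V$ of $F$, there is $t \in (\N \setminus \{0\})^k$, for some $k$, such that $\psi(a) \in V$ for all $a \in S$ extending $t$. Put $x = \psi(t \conc 0 \conc 0 \conc \cdots)$. Let $E \subseteq F$ be finite. Choose $a \in S$ extending $t$ such that $a(k) \ne b(k)$ whenever $\psi(b) \in E$, and let $s = \psi(a) \in V$. Then $\|s - x\| \le \eta^k (1 + c)$, whereas \eqref{e:psi} gives $\|s - y\| \ge \eta^k (1 + \delta - 2c)$ for every $y \in E$. So the open ball of radius $\eta^k (\delta - 3c)$ around $x$ is as required.
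\end{proof}

\begin{proof}[Proof of Theorem \ref{t:banach} (i)]
  Take $F$ from Lemma \ref{l:example}. If a trajectory recovers its characteristic function, then Lemma \ref{l:necessary} gives a portion $V$. The ball that Lemma \ref{l:example} assigns to $V$ contains a term of the trajectory, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:metric} (ii)]
  If $X$ is $\sigma$-compact, then by the Baire category theorem every nonempty closed set has a portion with compact closure. So Remark \ref{r:examples} and Theorem \ref{t:main} apply to every compatible metric.

  Otherwise $X$ has a closed subset homeomorphic to $\N^\N$, by a theorem of Hurewicz \cite[Theorem 7.10]{K}. Identify this subset with a set $Z$ given by Lemma \ref{l:example}, and give it the norm metric, which is complete. A compatible complete metric on a closed subset of a completely metrizable space extends to a compatible complete metric on the whole space \cite{Bacon}. For such an extension, no portion of $F \subseteq Z$ is shielded in $F$, as witnessed by the centers of the balls in Lemma \ref{l:example}. By Theorem \ref{t:main}, the recovery property fails.
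\end{proof}

\section{Recoverable functions on Hilbert space}
\label{s:hilbert}

Let the \emph{Voronoi topology} $v$ of $(X, d)$ be the topology generated by the sets $H(y, x)$. Comparing distances to two points is a familiar substitute for weak convergence in metric spaces, as in Lim's $\Delta$-convergence \cite{Lim}. The topology $v$ is coarser than or equal to the metric topology. It is Hausdorff, since $H(x, y)$ and $H(y, x)$ separate $x \ne y$.

\begin{theorem}
  \label{t:voronoi}
  If $f : X \to Y$ is recoverable, then the preimage of each open set is $F_\sigma$ in $v$. If $(X, v)$ is $\sigma$-compact, then the converse also holds.
\end{theorem}
\begin{proof}
  Suppose that $(x_n)_n$ recovers $f$, and let $U \subseteq Y$ be open. Write $U = \bigcup_j U_j$ with $U_j$ open and $\overline{U_j} \subseteq U$. By \eqref{e:cell}, the sets
  \[
    A_{j, N} = X \setminus \bigcup \{W_n : n \ge N,\ f(x_n) \notin U_j\}
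  \]
  are $v$-closed, and their union contains $f^{-1}(U)$. If $s \in A_{j, N}$ is not one of $x_0, \dots, x_{N - 1}$, then $f(s_k) \in U_j$ for all large $k$, so $f(s) \in U$. Thus $A_{j, N} \cap f^{-1}(U)$ is obtained from $A_{j, N}$ by removing finitely many points. It remains to note that points are $G_\delta$ in $v$. Indeed, $\{x\}$ is the intersection of the sets $H(x, x_n)$ over all $n$ with $x_n \ne x$.

  For the converse, we show that each $v$-compact set $K$ is shielded in itself. If $x \notin K$, then $y \in H(y, x)$ for every $y \in K$. So finitely many sets $H(y, x)$ with $y \in K$ cover $K$, and these points $y$ shield $K$ from $x$. Hence, if $v$ is $\sigma$-compact, every $v$-closed set is $\sigma$-shielded, and Lemma \ref{l:recover} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:banach} (ii)]
  Let $w$ be the weak topology of $\ell_p$, or the weak$^*$ topology if $p = 1$. The closed ball $B_r$ of radius $r$ around $0$ is $w$-compact, and on it $w$ is the topology of coordinatewise convergence. For $x, y \in \ell_p$ and $s \in B_r$, the mean value theorem and H\"older's inequality give
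  \[
    \sum_{i \ge N} \bigl| |s(i) - y(i)|^p - |s(i) - x(i)|^p \bigr|
    \le p \, (r + \|x\| + \|y\|)^{p - 1} \Bigl( \sum_{i \ge N} |x(i) - y(i)|^p \Bigr)^{1/p}.
  \]
  Hence $s \mapsto \|s - y\|^p - \|s - x\|^p$ is a uniform limit of $w$-continuous functions on $B_r$, and $H(y, x) \cap B_r$ is relatively $w$-open. The identity $(B_r, w) \to (B_r, v)$ is therefore a continuous bijection from a compact space to a Hausdorff space, so it is a homeomorphism.

  It follows that $v$ is $\sigma$-compact. In both $v$ and $w$, the $F_\sigma$ sets are the countable unions of bounded compact sets, so the two topologies have the same $F_\sigma$ sets. Now apply Theorem \ref{t:voronoi}.
\end{proof}

For example, in $\ell_2$ the characteristic function of the closed unit ball is recoverable, since norm-open sets are countable unions of closed balls. That of the unit sphere is not. In the weak topology of the ball, the sphere is comeager and has empty interior, so it is not $F_\sigma$.

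\section{The complexity of the recovery property}
\label{s:complexity}

In this section we prove Theorem \ref{t:complexity}. The examples are small perturbations of an ultrametric on $\N^\N$. We write $[t]$ for the set of elements of $\N^\N$ that extend $t \in \N^{<\N}$. A node $t$ is \emph{splitting} for a closed set $F \subseteq \N^\N$ if $F \cap [t \conc n] \ne \emptyset$ for infinitely many $n$.

To simulate a universal quantifier over $\N^\N$, we let two branches of a closed set take large values alternately. This device is familiar from oscillation arguments; see for instance \cite{VW}. For $y, y' \in \N^\N$ and $k \in \N$, put $M(i) = \max\{y(j), y'(j) : j \le i\}$, and define $b = b_k(y, y') \in \N^\N$ by
\[
  b(0) = M(k), \qquad b(i + 1) = M(b(i)).
\]
Each $b(i)$ is a locally constant function of $(y, y')$.

\begin{lemma}
  \label{l:dominate}
  Let $F \subseteq \N^\N$ be closed, and suppose that every $u$ with $F \cap [u] \ne \emptyset$ extends to a splitting node. Let $t$ be a splitting node of length $k$. Then for every $w \in \N^\N$ there are $y, y' \in F \cap [t]$ with $w \le b_k(y, y')$ pointwise.
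\end{lemma}
\begin{proof}
  Let $t_0 = t_1 = t$. Recursively choose a splitting node $t_{i + 2}$ that properly extends $t_i$ and satisfies $t_{i + 2}(|t_i|) \ge \max\{w(i), |t_{i + 1}|\}$. The points $y = \bigcup_i t_{2i}$ and $y' = \bigcup_i t_{2i + 1}$ are in $F \cap [t]$, and $M(|t_i|) \ge \max\{w(i), |t_{i + 1}|\}$ for all $i$. As $M$ is nondecreasing, induction gives $b(i) \ge \max\{w(i), |t_{i + 1}|\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:complexity}]
  We start with the upper bound. Points are coded by Cauchy sequences, and a nonempty closed set $F$ by a sequence $(p_i)_i$ that is dense in it. Condition (iii) of Theorem \ref{t:main} says the following: for every $(p_i)_i$ there are $i$ and a rational $r > 0$ such that for every $x$ there is a nonempty finite $E \subseteq F$ with
  \[
    d(p_j, E) \le d(p_j, x) \quad \text{for all $j$ with } d(p_i, p_j) < r.
  \]
  It suffices to test the points $p_j$ because the inequality is not strict. This condition is $\boldsymbol{\Pi}^1_2$.

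  For the lower bound, let $T$ be a tree on $2 \times \N$. For $z \in 2^\N$ let $T_z = \{w \in \N^{<\N} : (z \res |w|, w) \in T\}$. By the normal form of coanalytic sets, the set of those $T$ for which some $T_z$ is well-founded is $\boldsymbol{\Sigma}^1_2$-complete. So it is enough to construct, in a Borel way, a compatible complete metric $d_T$ on $\N^\N$ such that
  \begin{equation}
    \label{e:goal}
    \text{$d_T$ fails the recovery property} \iff \text{some $T_z$ is well-founded.}
  \end{equation}

  For $y \in \N^\N$ let $\bar y \in 2^\N$ be its reduction modulo $2$. Let $U_0, U_1, \dots$ list the finite unions of sets of the form $[t]$. Let $(\zeta_m, O_m)_{m \in \N}$ list, without repetition, the pairs $(\zeta, U_j)$ with $\zeta \in 2^{<\N}$ and $j \le |\zeta|$. Then $|\zeta_m| \to \infty$. Call a pair $(\zeta, U)$ \emph{$k$-safe} if there are no $y, y' \in U$ and $w \in \N^{|\zeta|}$ with
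  \[
    (\zeta, w) \in T \quad \text{and} \quad w(i) \le b_k(y, y')(i) \text{ for all } i < |\zeta|.
  \]
  This is a closed condition on $T$. For $n \in \{2m, 2m + 1\}$ put
  \[
    G_n = \{y \in O_m : \bar y \text{ extends } \zeta_m\}, \qquad
    G_{k, n} = \begin{cases} G_n & \text{if $(\zeta_m, O_m)$ is $k$-safe,} \\ \emptyset & \text{otherwise.} \end{cases}
  \]
  Choose $l_n \ge 1$ such that membership of $y$ in $G_n$ depends only on $y \res l_n$.

  Suppose that $s$ and $y$ first differ at $k$, and that $n = s(k) > y(k)$. We define
  \begin{equation}
    \label{e:dT}
    d_T(s, y) = d_T(y, s) = \begin{cases} 4^{-k}(1 + 4^{-l_n}) & \text{if } y \in G_{k, n}, \\ 4^{-k} & \text{otherwise,} \end{cases}
  \end{equation}
  and we put $d_T(y, y) = 0$. From now on $d$ stands for $d_T$.

  \begin{claim}
    \label{c:metric}
    $d$ is a compatible complete metric on $\N^\N$.
  \end{claim}
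  \begin{proof}
    Up to a factor of $2$, the function $d$ agrees with a standard complete ultrametric. So only the triangle inequality needs proof. Take three distinct points, and let $k$ be the first position at which they do not all agree. If their values at $k$ are pairwise different, then all three distances lie in $[4^{-k}, 2 \cdot 4^{-k}]$, and we are done.

    Otherwise two of them, $y$ and $y'$, first differ at some $j > k$, and the third point $s$ differs from both at $k$. Then $d(y, y') \le 4^{-k}$, so it suffices to show that $|d(s, y) - d(s, y')| \le d(y, y')$. The left side vanishes unless $n = s(k) > y(k)$ and exactly one of $y, y'$ is in $G_{k, n}$. In that case $j < l_n$, and the left side is $4^{-k - l_n} \le 4^{-j} \le d(y, y')$.
  \end{proof}

  Restricting $d_T$ to the eventually zero sequences gives a code that depends on $T$ in a Borel way. Let $F_z = \{y \in \N^\N : \bar y = z\}$. By Theorem \ref{t:main}, the next two claims prove \eqref{e:goal}.

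  \begin{claim}
    \label{c:wellfounded}
    Suppose that $T_z$ is well-founded. Then for each portion $V$ of $F_z$ there is a nonempty open set of points $x$ such that no finite subset of $F_z$ shields $V$ from $x$.
  \end{claim}
  \begin{proof}
    Choose $t$ with $\emptyset \ne F_z \cap [t] \subseteq V$, let $k = |t|$, and let $x \in [t \conc (1 - z(k))]$ be arbitrary. Let $E \subseteq F_z$ be finite. By K\"onig's lemma, there is $\ell$ such that no $w \in T_z$ of length $\ell$ is pointwise bounded by any $b_k(y, y')$ with $y, y' \in E$. As $b_k(y, y') \res \ell$ is locally constant, the same holds for all $y, y'$ in some set $U_j \supseteq E$. Therefore $(z \res \ell', U_j)$ is $k$-safe for all $\ell' \ge \ell$.

    Taking $\ell'$ large, we find $n \ge 2$ such that $n \equiv z(k) \pmod 2$, $n > y(k)$ for all $y \in E$, and $E \subseteq G_{k, n}$. If $\ell' > k$, then also $x \notin G_{k, n}$, because $\bar x(k) \ne z(k)$. Pick $s \in F_z \cap [t \conc n] \subseteq V$. By \eqref{e:dT}, we have $d(s, x) = 4^{-k}$. On the other hand, $d(s, y) > 4^{-k}$ for every $y \in E$, whether or not $y$ extends $t$.
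  \end{proof}

  \begin{claim}
    \label{c:illfounded}
    Suppose that no portion of the nonempty closed set $F$ is shielded in $F$. Then $T_{\bar y}$ is well-founded for some $y \in F$.
  \end{claim}
  \begin{proof}
    We first show that every $u$ with $F \cap [u] \ne \emptyset$ extends to a splitting node $t$ such that, with $k = |t|$,
    \begin{equation}
      \label{e:named}
      \text{each finite $E \subseteq F \cap [t]$ is contained in $G_{k, n}$ for infinitely many $n$.}
    \end{equation}
    Choose $x$ such that no finite subset of $F$ shields $V = F \cap [u]$ from $x$. Then $x \notin F$, and the sets $V \cap H(x, y)$, $y \in F$, have the finite intersection property. Let $\mathcal{U}$ be an ultrafilter on $V$ that contains them. It does not converge to any $y \in V$, since $H(x, y)$ misses a neighborhood of $y$. As $V$ is closed, there is a longest $t$ extending $u$ with $V \cap [t] \in \mathcal{U}$. No set $V \cap [t \conc n]$ is in $\mathcal{U}$, so $t$ is splitting.

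    Let $k = |t|$, and let $E \subseteq F \cap [t]$ be finite. There are points $s \in V \cap [t] \cap \bigcap_{y \in E} H(x, y)$ with $n = s(k)$ arbitrarily large. If $n$ exceeds $x(k)$ and all $y(k)$ for $y \in E$, then $d(s, y) > d(s, x) \ge 4^{-k}$ for each $y \in E$. By \eqref{e:dT}, this means that $E \subseteq G_{k, n}$. So \eqref{e:named} holds.

    Now fix one such $t$. Since $|\zeta_m| \to \infty$, applying \eqref{e:named} to pairs shows that all points of $F \cap [t]$ have the same reduction $z$ modulo $2$. Suppose that $w$ is an infinite branch of $T_z$. By Lemma \ref{l:dominate}, there are $y, y' \in F \cap [t]$ with $w \le b_k(y, y')$. By \eqref{e:named}, there is a $k$-safe pair $(\zeta_m, O_m)$ such that $y, y' \in O_m$ and $z$ extends $\zeta_m$. But $(\zeta_m, w \res |\zeta_m|) \in T$, which contradicts safety. Hence $T_z$ is well-founded.
  \end{proof}

  This proves \eqref{e:goal}, and with it the theorem.
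\end{proof}

\begin{remark}
  Theorem \ref{t:voronoi} describes the individual recoverable functions only when $v$ is $\sigma$-compact. In general they have no coanalytic description, even among characteristic functions of closed sets. Indeed, fix $T$ such that $\{z : T_z \text{ is ill-founded}\}$ is a complete analytic set, and consider the metric $d_T$. If $T_z$ is well-founded, then the characteristic function of $F_z$ is not recoverable, by Claim \ref{c:wellfounded} and Lemma \ref{l:necessary}. If $T_z$ is ill-founded, then $F_z$ is $\sigma$-shielded, by Claim \ref{c:illfounded} and Lemma \ref{l:sigma}. In that case Lemma \ref{l:chain}, applied to $\{F_z\}$, gives a trajectory that recovers the characteristic function.
\end{remark}

\end{document}
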